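# Cut points, connected Julia sets and entropy on the Berkovich line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bajpai, Benedetto, Chen, Kim, Marschall, Onul and Xiao gave a criterion for a Berkovich Julia set to be connected and branched, a method for computing entropy on such sets, and a sextic map whose equilibrium measure does not have maximal entropy. We give short proofs of all three results. The entropy computations follow from two formulas, valid for every rational map of degree at least two, which we prove by counting the pieces into which finitely many points cut the Julia set. The first formula answers a question of Favre and Rivera-Letelier.

## 1. Known results and what is new

Let $K$ be a complete, algebraically closed, nontrivially valued non-archimedean field with residue field $k$. Let $X$ be the Berkovich projective line over $K$, and let $d_{\mathbb H}$ be the hyperbolic metric on $\mathbb H=X\setminus\mathbb P^1(K)$. Throughout, $f\in K(z)$ has degree $d\ge2$, Julia set $J\subset X$ and equilibrium measure $\mu$.

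Theorems A and B, and Theorem C for $|3|\le|a|$, are the main results of [B+].

**Theorem A.** *Let $\Gamma\subset\mathbb H$ be a finite tree, let $I\subset\Gamma$ be a compact interval that is a union of intervals $I_1,\dots,I_m$, and let $x_0\in I\cap J$. Suppose that*

- *$f^{-1}(x_0)\subset\Gamma\subset\bigcup_{n\ge0}f^{-n}(I)$;*
- *for each $i$, some iterate $f^{b_i}$ maps $I_i$ onto $I$ and multiplies $d_{\mathbb H}$ on $I_i$ by a constant $c_i\ge2$.*

*Then $J$ is connected and contains $\Gamma$. If $\Gamma$ is not contained in an interval, then the points $x\in J$ for which $J\setminus\{x\}$ has at least three components are dense in $J$.*

**Theorem B.** *Suppose that $J$ is connected and has finite $d_{\mathbb H}$-diameter. Let $\mathcal P$ be a countable partition of $J$ such that, for each $U\in\mathcal P$:*

- *$U$ is path-connected, and is the union of an open subset of $J$ and a countable set;*
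- *$f$ maps $U$ bijectively onto a union of members of $\mathcal P$;*
- *for $x\ne y$ in $U$ there is $n\ge0$ such that either $f^nx$ and $f^ny$ lie in different members of $\mathcal P$, or $d_{\mathbb H}(f^nx,f^ny)\ge2d_{\mathbb H}(x,y)$.*

*Then:*

(a) *$\mathcal P$ is a one-sided generator of finite entropy.*

(b) *$h_\mu(f)=\int\log(d/\deg_xf)\,d\mu(x)$.*

(c) *$h_{\rm top}(f)$ is the Gurevich entropy of the Markov shift on the set $\mathcal A$ of uncountable members of $\mathcal P$, with transitions $U\to V$ when $V\subset f(U)$.*

**Theorem C.** *Let $0<|a|<1$ and $|b|=|b-1|=1$, and put*
$$p(z)=z(z-1)(z-b),\qquad f(z)=\frac{az^6+1}{az^6+p(z)}.$$

(a) *$J$ is connected, and $J\setminus\{x\}$ has infinitely many components for a dense set of $x\in J$.*

(b) *Suppose that $|3|^3\le|a|$, and that neither $1$ nor $\bar b$ is in the forward orbit of a critical point of the reduction $\bar f=1/\bar p$. (The second condition is automatic if $b=-1$.) Then*
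$$h_\mu(f)=\log2+\tfrac5{11}\log3\;<\;h_{\rm top}(f)=\log\lambda\;<\;\log6,$$
*where $\lambda\approx3.8558$ is the largest root of $t^3-4t^2-t+6$.*

Part (a) of Theorem C is proved in [B+] without restriction on $a$. I know of no proofs of these theorems other than those of [B+].

For general $f$, Favre and Rivera-Letelier proved that $h_\mu(f)\ge\int\log(d/\deg_xf)\,d\mu$ and asked whether equality always holds [FR1, Théorème D and Question 2]. They determine the entropy of tame maps in [FR2]. The maps of Theorem C(b) are not tame.

### The new result

A *direction* at $x\in X$ is a component of $X\setminus\{x\}$. The *valence* $v(x)$ is the number of directions at $x$ that meet $J$.

**Theorem D.** *For every $f$ of degree $d\geq 2$,*
$$h_\mu(f)=\int\log\frac d{\deg_xf}\,d\mu(x).\tag{1}$$
*If $J$ is not a single point, then for every countable set $Z\subset X$,*
$$h_{\rm top}(f)=\sup_{v(y)=2,\ y\notin Z}\ \limsup_{n\to\infty}\frac1n\log\#f^{-n}(y),\tag{2}$$
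*where preimages are counted without multiplicity.*

Formula (1) answers the question above. Formula (2) is an analogue of the Misiurewicz–Szlenk theorem for interval maps [MS], and the ideas of counting laps and building horseshoes come from that theory. I have not found either formula in the literature in this generality.

The simplifications relative to [B+] are as follows.

- **Theorem A.** Connectedness follows from a short argument with clopen sets. The structure lemma for preimages of finite trees and both inductive constructions disappear.
- **Theorem B.** Parts (b) and (c) no longer depend on (a). We use no Rokhlin formula, no Borel isomorphism with the shift, no analysis of unrealized itineraries, and no variational principle. Our proof of (a) is a condensed form of the original one.
- **Theorem C.** A $3\times3$ matrix replaces the infinite Markov partition, the verification of the hypotheses of Theorem B, and the generating function for first-return loops.

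## 2. Standard facts

See [BR], [Be] and [FR1] for the following.

**(F1) The tree.** The space $X$ is compact, Hausdorff and uniquely arcwise connected. A subset is connected if and only if it contains the arc between any two of its points. Directions are open and form a subbasis of the topology. The retraction of $X$ onto an arc is continuous. Only points of type II or III have more than one direction.

**(F2) Rational maps.** A nonconstant rational map $g$ is continuous, open, surjective and finite-to-one on $X$, and preserves types. Local degrees multiply under composition and sum to $\deg g$ on each fibre. Let $B$ be a component of the complement of finitely many points of type II or III. Then $g^{-1}(B)$ has finitely many components. Each component $C$ maps onto $B$, and $\sum_{x\in C,\,g(x)=y}\deg_xg$ is independent of $y\in B$.

**(F3) The Julia set.** The set $J$ is compact, nonempty and totally invariant. Every nonempty open subset of $J$ is mapped onto $J$ by some iterate. In particular, the backward orbit of any point of $J$ is dense in $J$. The topological entropies of $f$ on $X$ and on $J$ agree [FR1, Théorème C].

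**(F4) The measure.** The probability measure $\mu$ is invariant and has support $J$. It has no atoms unless $J$ is a point [FR1, Théorèmes A and E]. It satisfies $f^*\mu=d\cdot\mu$, so for every Borel set $E$,
$$\mu(E)=d^{-n}\int\sum_{x\in E,\ f^nx=y}\deg_x(f^n)\ d\mu(y).\tag{3}$$

For a finite set $F\subset X$, a *cell* of $F$ is a component of $X\setminus F$ that meets $J$. Cells are open, and their boundaries lie in $F$.

## 3. Connectedness and branching

**Lemma 1.** *Let $f^n(x)=y$ with $v(y)\ge2$. For each direction $D$ at $y$ that meets $J$, there is a cell $C_D$ of $f^{-n}(y)$ with $x\in\partial C_D$ and $f^n(C_D)=D$. These cells lie in distinct directions at $x$. In particular, $v(x)\ge v(y)$.*

*Proof.* Since $f^n$ is open, $x$ is in the closure of $f^{-n}(D)$, hence in the closure of one of its finitely many components. Call this component $C_D$. It maps onto $D$, so it meets $J$ and is a cell. The connected set $C_D\cup\{x\}$ contains an arc starting at $x$. Two arcs that leave $x$ in the same direction overlap, whereas the sets $C_D$ are disjoint. ∎

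**Proof of Theorem A.** Let $\delta=\sup_{x\in I}d_{\mathbb H}(x,I\cap J)$, which is finite because $x_0\in I\cap J$. The similarity $f^{b_i}:I_i\to I$ takes $I_i\cap J$ onto $I\cap J$. So every point of $I_i$ is within $\delta/2$ of $I\cap J$. Hence $\delta\le\delta/2$, and $\delta=0$. As $J$ is closed, $I\subset J$, and total invariance gives $\Gamma\subset J$.

Suppose that $J$ is disconnected. Since $\Gamma$ is connected, some nonempty clopen subset $A$ of $J$ misses $\Gamma$. The image $f(A)$ is clopen in $J$, because $f|_J$ is open and $J$ is compact. It misses $x_0$, because $f^{-1}(x_0)\subset\Gamma$. Therefore it misses the connected set $\Gamma$. Repeating this, no iterate of $A$ meets $\Gamma$, contrary to (F3).

If $\Gamma$ is not contained in an interval, it has a point $y$ with $v(y)\ge3$. The backward orbit of $y$ is dense in $J$, and by Lemma 1 its points have valence at least $3$. Finally, $J\setminus\{x\}$ always has at least $v(x)$ components. ∎

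## 4. The entropy formulas

**Lemma 2.**

(i) *$J$ is metrizable, and only countably many points have valence at least $3$.*

(ii) *A finite set $F$ of points of valence at most $2$ has at most $\#F+1$ cells.*

(iii) *Let $\mathcal U$ be an open cover of $J$ and let $Z\subset X$ be countable. There is a finite set $S\subset X\setminus Z$ of points of valence $2$ such that, for each cell $C$ of $S$, the set $C\cap J$ lies in a member of $\mathcal U$.*

*Proof.* (i) By (F3), $J$ has a countable dense subset $Q$. The retractions onto the arcs with endpoints in $Q$ separate the points of $J$, so $J$ embeds in a countable product of arcs. A point of valence at least $3$ is the centre of a tripod with endpoints in $Q$.

(ii) Remove the points of $F$ one at a time. Each removal affects at most one cell, and replaces it by at most two.

(iii) Given $x\in J$, choose directions $D_1,\dots,D_r$ containing $x$, based at points $y_1,\dots,y_r$, such that $J\cap\bigcap D_i$ lies in a member of $\mathcal U$. Discard any $D_i$ that contains $J$. Then every point of the open arc $(x,y_i)$ has valence at least $2$. By (i), we may choose $s_i\notin Z$ on this arc with $v(s_i)=2$.

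The cell of $\{s_1,\dots,s_r\}$ containing $x$ lies in $\bigcap D_i$. Finitely many such cells cover $J$. Let $S$ consist of all the points $s_i$ used for them. ∎

**Proof of Theorem D.** If $J$ is a point, the local degree there is $d$, and both sides of (1) vanish. Assume otherwise, so that $\mu$ has no atoms. Write $\chi$ for the integral in (1).

**Upper bound in (1).** Let $S$ be a finite set of points of valence $2$. Its cells give a finite partition $\alpha$ of $J$, up to a null set. By Lemma 2(iii), such partitions have arbitrarily small diameter. It therefore suffices to prove $h_\mu(f,\alpha)\le\chi$ [W, Theorem 8.3].

Put
$$\alpha_n=\bigvee_{i=0}^nf^{-i}\alpha,\qquad T=\bigcup_{i=0}^nf^i(S).$$
By Lemma 1, the points of $T$ have valence at most $2$. So the partition $\beta$ into cells of $T$ has at most $(n+1)\#S+1$ members.

Let $x\in J$ with $f^nx\notin T$. Let $B$ be the cell of $T$ containing $f^nx$, and let $C$ be the component of $f^{-n}(B)$ containing $x$. For $0\le i\le n$, the connected set $f^i(C)$ misses $S$, because $B$ misses $f^{n-i}(S)$. Hence $C\cap J$ lies in the member $\alpha_n(x)$ of $\alpha_n$ containing $x$. By (F2) and (3),
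$$\mu(\alpha_n(x))\ \ge\ \mu(C)\ \ge\ \frac{\deg_x(f^n)}{d^n}\,\mu(B).$$
Take $-\log$ and integrate over $x$. The chain rule and the invariance of $\mu$ give
$$H_\mu(\alpha_n)\le n\chi+H_\mu(\beta)\le n\chi+\log\big((n+1)\#S+1\big).$$
Divide by $n$ and let $n\to\infty$.

**Lower bound in (1).** This is the known inequality of [FR1]; we include a proof. By (3), the conditional measures of $\mu$ on the fibres of $f$ are $\nu_y=d^{-1}\sum_{f(x)=y}(\deg_xf)\,\delta_x$. Let $\mathcal B$ be the Borel $\sigma$-algebra of $J$. For any finite Borel partition $\alpha$,
$$h_\mu(f)\ge H_\mu\Big(\alpha\,\Big|\bigvee_{i\ge1}f^{-i}\alpha\Big)\ge H_\mu(\alpha\mid f^{-1}\mathcal B)=\int H_{\nu_y}(\alpha)\,d\mu(y).$$
The integrand is at most $\log d$, and any given fibre is separated by $\alpha$ once the diameter of $\alpha$ is small enough. So the integral tends to $\chi$ as this diameter tends to $0$.

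**Upper bound in (2).** Enlarge $Z$ by the forward orbits of all points of valence at least $3$; it remains countable. Given a finite open cover $\mathcal U$ of $J$, choose $S$ by Lemma 2(iii). Then $F=\bigcup_{i=0}^nf^{-i}(S)$ consists of points of valence at most $2$.

If $C$ is a cell of $F$, then $f^i(C)$ lies in a cell of $S$ for $0\le i\le n$. So $C\cap J$ lies in a member of $\bigvee_{i=0}^nf^{-i}\mathcal U$. Counting the cells and the points of $F$, this cover has a subcover of size at most
$$2\#F+1\le1+2\sum_{y\in S}\sum_{i=0}^n\#f^{-i}(y).$$
Taking exponential growth rates gives the bound.

**Lower bound in (2).** Let $v(y)=2$, and let $D_1,D_2$ be the directions at $y$ that meet $J$. Choose compact sets $L_j\subset D_j\cap J$ with nonempty interior in $J$, and choose $m$ with $f^m(L_1)=f^m(L_2)=J$.

Fix a root $o\in X$. For each $x\in f^{-n}(y)$, Lemma 1 gives two cells in different directions at $x$. Choose one, $C_x$, whose direction does not contain $o$. Every arc from $o$ to a point of $C_x$ first meets $\overline{C_x}$ at $x$. Hence the cells $C_x$ are distinct.

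The sets $C_x\cap f^{-n}(L_1\cup L_2)$ are therefore pairwise disjoint. They are compact, since $\partial C_x\subset f^{-n}(y)$, and $f^{n+m}$ maps each of them onto $J$. So every itinerary through these sets occurs under $f^{n+m}$. As the sets are a positive distance apart,
$$\log\#f^{-n}(y)\le h_{\rm top}(f^{n+m})=(n+m)\,h_{\rm top}(f).$$
Divide by $n$ and let $n\to\infty$. ∎

## 5. Proof of Theorem B

If $J$ is a point there is nothing to prove, the empty shift having entropy $0$. Otherwise $J$ is uncountable, so $\mathcal A\neq\emptyset$. Each $V\in\mathcal A$ has nonempty interior in $J$, so $f^{N(V)}(V)=J$ for some $N(V)\ge1$.

**(b)** This is (1).

**(c)** Let $y\in V\in\mathcal A$. The point $y$ has exactly one preimage in each $U\in\mathcal P$ with $V\subset f(U)$, and no others. Every such $U$ is uncountable. By induction, itineraries identify $f^{-n}(y)$ with the set of paths of length $n$ in $\mathcal A$ that end at $V$.

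In particular, there is a path of length $N(V)$ from $V$ to every vertex. So the graph is strongly connected, and the number $\ell_n$ of loops of length $n$ at $V$ satisfies
$$\ell_n\le\#f^{-n}(y)\le\ell_{n+N(V)}.$$
The Gurevich entropy of a strongly connected graph is $\limsup\frac1n\log\ell_n$, for any base vertex ([G]; see [R, Proposition 1.2]). Since $J$ is connected, it contains every point of valence $2$. Now apply (2), with $Z$ the union of the countable members of $\mathcal P$.

**(a)** Let $\Delta<\infty$ be the supremum of $d_{\mathbb H}(x,y)$ over pairs in $J$ with the same $\mathcal P$-itinerary. The third hypothesis gives $2\Delta\le\Delta$. So itineraries separate points.

Each cylinder $U_0\cap f^{-1}U_1\cap\dots\cap f^{-n}U_n$, with $U_i\in\mathcal P$, is connected. Indeed, if it contains $x$ and $x'$, then injectivity gives inductively $f^i([x,x'])=[f^ix,f^ix']\subset U_i$.

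If $x\in J$ lies in a direction $D$ at $y$, then all long enough cylinders around $x$ omit $y$, and so lie in $D$. Thus every open subset of $J$ is a union of cylinders. There are only countably many cylinders, so they generate the Borel $\sigma$-algebra.

For finiteness of the entropy, fix $V\in\mathcal A$ and put $N=N(V)$. For $x\in J$ let $\theta(x)=\inf\{n\ge0:f^nx\in V\}$, and let $A_n=\{\theta\ge n\}$. The sets $A_{n+N}$ and $V\cap f^{-N}A_n$ are disjoint subsets of $f^{-N}A_n$, and $f^N$ maps the second onto $A_n$. So (3) gives
$$\mu(A_{n+N})\le(1-d^{-N})\,\mu(A_n),$$
and $\theta$ is integrable.

If $x\in U\in\mathcal P$ and $\theta(x)=n$, then $f^n(U)$ is a union of members of $\mathcal P$ that meets $V$, so it contains $V$. Hence $f^{n+N}(U)=J$, and $\mu(U)\ge d^{-n-N}$ by (3). Therefore
$$H_\mu(\mathcal P)\le\log d\int(\theta+N)\,d\mu<\infty.\qquad∎$$

## 6. Proof of Theorem C

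Write $\zeta(\alpha,r)$ for the point of $X$ given by the disc $|z-\alpha|\le r$. Let $\zeta_0=\zeta(0,1)$, and let $D_c$, for $c\in\mathbb P^1(k)$, be the directions at $\zeta_0$. The chordal metric is $|z-w|/(\max(1,|z|)\max(1,|w|))$.

We use the usual rules for computing local degrees [BR, Be].

- If one term $cz^j$ with $j\neq0$ strictly dominates a Laurent series at radius $r$, then $\zeta(0,r)$ maps to $\zeta(0,|c|r^j)$ with local degree $|j|$.
- A convergent series $\sum c_jt^j$ maps the disc $|t|\le r$ onto a disc of radius $\max_{j\ge1}|c_j|r^j$. The local degree at the corresponding point of $X$ is the largest $j$ attaining this maximum.
- At a type IV point, the local degree is the limit of the degrees on the defining discs.

Put $\varepsilon=|a|^{1/2}$. We describe $f$ separately on and off the unit disc.

*On $|z|\le1$*, the function $1/f$ is a convergent power series with integral coefficients and reduction $\bar p$. So $f$ does not increase chordal distances there. For $c\in k$, it maps $D_c$ onto $D_{\bar f(c)}$, and does so by an isometric isomorphism if $c$ is not critical for $\bar f$. Also $|f(z)|=1/|z|$ for $|z|<1$. The point $\zeta_0$ is fixed with local degree $\deg\bar f=3$, so it is repelling and lies in $J$.

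*On $|z|>1$*, write $f=R/(1+R)$, where
$$R(z)=\frac{az^6+1}{p(z)-1}=(az^3+z^{-3})\Big(1+\sum_{j\ge1}e_jz^{-j}\Big),\qquad|e_j|\le1.\tag{4}$$
The map $u\mapsto u/(1+u)$ is a chordal isometry that fixes $0$ and sends $\infty$ to $1$. For $r>1$ with $r\ne\varepsilon^{-1/3}$, the map $R$ has local degree $3$ at $\zeta(0,r)$, and
$$R(\zeta(0,r))=\zeta(0,m(r)),\qquad m(r)=\max(r^{-3},\varepsilon^2r^3).\tag{5}$$
By continuity, (5) holds for all $r\ge1$.

### Part (a)

Let $I=[\zeta_0,\zeta(0,1/\varepsilon)]$, let $L_c=[\zeta_0,\zeta(c,\varepsilon)]$ for $c=0,1$, and let $\Gamma=I\cup L_0\cup L_1$.

By (5), $f$ maps the three thirds of $I$ onto $L_0$, $L_0$ and $L_1$, tripling distances. It maps each of $L_0$ and $L_1$ isometrically onto $I$, since $f(0)=\infty$ and $|f(1)|=\varepsilon^{-2}$. The points $\zeta_0$ and $\zeta(0,\varepsilon^{-2/3})$ of $I$ both map to $\zeta_0$ with degree $3$, so they are its only preimages. By Theorem A, $J$ is connected and contains $\Gamma$.

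Under $\bar f$ we have $1\mapsto\infty\mapsto0\mapsto\infty$. So the backward orbit of $1$ is infinite and omits $\infty$. For each $c$ in this orbit, an iterate of $f$ maps $D_c$ onto $D_1$, which meets $J$. Thus $v(\zeta_0)$ is infinite. By Lemma 1, the same holds on the backward orbit of $\zeta_0$, which is dense in $J$.

### Part (b)

Let $E=\{\zeta_0,\ \zeta(0,\varepsilon^{-1/3}),\ \zeta(0,\varepsilon^{-1})\}$. Steps 1 and 2 show that $f$ has local degree $3$ on $(J\cap D_\infty)\setminus E$. As in [B+], we do this with a forward invariant family of discs.

**Step 1: discs of degree three.** Let $\alpha\in K$ satisfy
$$1<|\alpha|<\varepsilon^{-1},\qquad|\alpha|\ne\varepsilon^{-1/3}.\tag{6}$$
Put $m=m(|\alpha|)$ and $\tau=\max(|\alpha|^{-1/2},\varepsilon|\alpha|)<1$. Then $\tau^2\ge1/|\alpha|$. Also $\tau^3\ge|\alpha|^{-1}\cdot\varepsilon|\alpha|=\varepsilon$, so $\tau^2\ge|a|^{1/3}\ge|3|$.

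By (4), the series $R(\alpha(1+t))=\sum c_jt^j$ therefore differs from
$$a\alpha^3(1+t^3)+\alpha^{-3}(1+t^3)^{-1}$$
by a series whose coefficients have absolute value at most $m\tau^2$. Since $|a\alpha^3|\ne|\alpha^{-3}|$, we obtain
$$|c_0|=|c_3|=m,\qquad|c_1|,|c_2|\le m\tau^2,\qquad|c_j|\le m\ \text{ for all }j.$$
Thus, for $\tau\le r<1$, the disc $|t|\le r$ is mapped by $R$ with degree $3$ onto a disc of radius $mr^3$.

**Step 2: smaller discs miss $J$.** For $\alpha\in\mathbb P^1(K)$, let $B_\alpha$ be the closed chordal ball about $\alpha$ of radius
$$\rho(\alpha)=\begin{cases}\varepsilon&\text{if }|\alpha|=1,\\ \max\big(\varepsilon,\ \min(|\alpha|,|\alpha|^{-1})^{3/2}\big)&\text{otherwise.}\end{cases}$$
Under (6), $B_\alpha$ is the disc $|t|\le\tau$. We claim that $f(B_\alpha)\subset B_{f(\alpha)}$ for every $\alpha$.

- If $|\alpha|\le1$, then $f$ does not increase distances on $B_\alpha$, and $\rho(f(\alpha))\ge\rho(\alpha)$.
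- Suppose that $\alpha$ lies in $W_1=\{|z|=\varepsilon^{-1/3}\}$ or in $W_2=\{|z|\ge\varepsilon^{-1}\}$. Then so does $B_\alpha$. By (4), $|R|\le\varepsilon$ on $W_1$ and $|R|\ge\varepsilon^{-1}$ on $W_2$. So each $f(W_i)$ has chordal diameter at most $\varepsilon$.
- If (6) holds and $m<1$, then $\tau=|\alpha|^{-1/2}$ and $|f(\alpha)|=m$. The chordal radius of $f(B_\alpha)$ is $m\tau^3\le m^{3/2}\le\rho(f(\alpha))$.
- If (6) holds and $m\ge1$, then $\tau=\varepsilon|\alpha|$ and $m=\varepsilon^2|\alpha|^3$. The chordal radius of $f(B_\alpha)$ is $\tau^3/m=\varepsilon$.

This proves the claim. Now replace the sets $B_\alpha$ and $W_i$ by their closures in $X$. Since $\rho<1$, no iterate of any of them contains $\zeta_0$. By (F3), their interiors miss $J$.

Let $x\in(J\cap D_\infty)\setminus E$. Then $x\notin W_1\cup W_2$, since the boundaries of these sets lie in $E$. If $x=\zeta(0,r)$, we already know that $\deg_xf=3$. Otherwise $x$ is given by a disc $|t|\le r<1$ about a point $\alpha$ satisfying (6), or by a nested sequence of such discs. Each has $r\ge\tau$, since $x$ is not interior to $B_\alpha$. Step 1 gives $\deg_xf=3$.

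**Step 3: counting preimages.** First we check that if $c\in k$ and $D_c$ meets $J$, then $c$ is not critical. By (F3), the $\bar f$-orbit of $c$ must reach $\infty$. We have $\bar f^{-1}(\infty)=\{0,1,\bar b\}$ and $\bar f^{-1}(0)=\{\infty\}$. So either $c$ is one of the simple poles $0,1,\bar b$, or its orbit later passes through $1$ or $\bar b$. In both cases $c$ is not critical.

Partition $J\setminus\{\zeta_0\}$ into $J_\infty=J\cap D_\infty$, $J_0=J\cap D_0$ and the remainder $J_*$. Let $Z=\bigcup_{n\ge0}f^n(E)$, and let $y\in J\setminus Z$ lie in $D_e$.

Each $D_c$ with $c\in k$ and $\bar f(c)=e$ maps onto $D_e$, so it meets $J$. It therefore contains exactly one preimage of $y$, of degree $1$. There are three such $c$ if $e\neq0$, and none if $e=0$. All other preimages of $y$ lie in $J_\infty$ and have degree $3$. Since the degrees sum to $6$, the numbers of preimages are:

| | in $J_\infty$ (degree 3) | in $J_0$ (degree 1) | in $J_*$ (degree 1) |
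|---|---|---|---|
| $y\in J_\infty$ | 1 | 1 | 2 |
| $y\in J_0$ | 2 | 0 | 0 |
| $y\in J_*$ | 1 | 0 | 3 |

Call this matrix $M$. Preimages of points outside $Z$ lie outside $Z$, so $\#f^{-n}(y)$ is a row sum of $M^n$. The matrix $M$ is primitive, with characteristic polynomial $t^3-4t^2-t+6$. By Perron–Frobenius and (2),
$$h_{\rm top}(f)=\log\lambda.$$

The table and (3) also give
$$\mu(J_0)=\tfrac16\mu(J_\infty),\qquad\mu(J_\infty)=\tfrac12+\tfrac12\mu(J_0).$$
Hence $\mu(J_\infty)=6/11$, and by (1),
$$h_\mu(f)=\log6-\tfrac6{11}\log3=\log2+\tfrac5{11}\log3.$$
Finally, $2\cdot3^{5/11}<2\sqrt3<3.5<\lambda<4$. ∎
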